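\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\Or}{{\cal O}}
\newcommand{\La}{{\cal L}}
\newcommand{\MeV}{\;{\rm MeV}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ls}{\slashed{l}}
\newcommand{\Ps}{\slashed{P}}

\title{Pion-nucleon sigma-term - the Cheng-Dashen remainder to two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The remainder in the Cheng-Dashen theorem is calculated in closed form to order
$M_\pi^5$, the first order at which two-loop graphs enter. The new term is the
leading non-analytic correction to the theorem and contains no unknown coupling
constant. It amounts to between $-3$ and $-10$ MeV, depending on the value used
for $c_1$, whereas determinations of the sigma-term allow 2 MeV for the whole
remainder.
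\end{abstract}

\section{Introduction}

The scalar form factor of the nucleon and the pion-nucleon sigma-term are given by
\begin{equation}
\bar u'\sigma(t)u=\hat m\,\langle p'|\bar uu+\bar dd|p\rangle ,\qquad
t=(p'-p)^2,\qquad \sigma=\sigma(0),
\end{equation}
where $\hat m=m_u=m_d$ (isospin symmetry is assumed). Scattering data determine
$\sigma$ through the low-energy theorem \cite{cd,bpp}
\begin{equation}
\Sigma\equiv F_\pi^2\bar D^+(\nu=0,t=2M_\pi^2)=\sigma(2M_\pi^2)+\Delta_R .
\label{let}
\end{equation}
Here $\nu=(s-u)/4m_N$, $D^+=A^++\nu B^+$, and the bar means that the pseudovector
Born term has been removed. Dispersion relations give $\Sigma$ and
$\sigma(2M_\pi^2)-\sigma(0)$. The remainder $\Delta_R$ has to come from theory.

Brown, Pardee and Peccei \cite{bpp} found $\Delta_R$ to be formally of order
$M_\pi^4$. In relativistic chiral perturbation theory (ChPT) the one-loop graphs
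of the leading lagrangian give 0.35 MeV \cite{gss}, with an expansion that starts
as \cite{gss,bkm}
\begin{equation}
\Delta_R^{\rm GSS}=\frac{g_A^4M_\pi^4}{32\pi^2m_NF_\pi^2}+\ldots
\label{gss}
\end{equation}
Bernard, Kaiser and Mei\ss ner \cite{bkm} completed the calculation at $\Or(p^4)$
and showed that
\begin{equation}
\Delta_R=CM_\pi^4+\Or(M_\pi^5),
\label{old}
\end{equation}
with $C$ independent of the quark mass. Becher and Leutwyler \cite{bl2} confirmed
this in a Lorentz invariant framework. Resonance saturation of $C$ \cite{bkm} led
to the estimate
\begin{equation}
|\Delta_R|\lesssim 2\MeV .
\label{bound}
\end{equation}
This was the situation reviewed by Sainio \cite{sainio} in 2001.

Since then the Roy-Steiner analysis has given $\sigma=59.0\pm3.5$ MeV
\cite{rs1,rs2}. Two-loop results have been obtained for the nucleon mass
\cite{mb,sdgs}, for the spectral function of $\sigma(t)$ \cite{kaiser} and,
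recently, for $\sigma(0)$ in analytic form \cite{chen}. For $\Delta_R$,
eqs.~(\ref{old}) and (\ref{bound}) are still the input in use \cite{hr}, and to my
knowledge the next term has not been calculated.

In section 2 the complete $\Or(M_\pi^5)$ term is derived. Its size and its bearing
on $\sigma$ are the subject of section 3. Section 4 contains a summary and a
comment on the lattice results.

\section{The remainder $\Delta_R$}

The result is
\begin{equation}
\boxed{\;
\begin{aligned}
\Delta_R=CM_\pi^4&-\frac{M_\pi^5}{\pi F_\pi^2}
\left(4c_1^2+\frac{c_1g_A^2}{4m_N}+\frac{3g_A^4}{128m_N^2}\right)\\
&+\frac{g_A^2M_\pi^5}{512\pi^3F_\pi^4}\left(\bar l_3-6-\frac{3\pi^2}{4}\right)
+\Or(M_\pi^6).
\end{aligned}\;}
\label{main}
\end{equation}
The constant $c_1$ is fixed by the leading term of the sigma-term,
$\sigma=-4c_1M_\pi^2+\Or(M_\pi^3)$, and $\bar l_3=\ln(\Lambda_3^2/M_\pi^2)$ is the
coupling of Gasser and Leutwyler \cite{gl}. The first chiral logarithm in
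$\Delta_R$ is therefore $M_\pi^5\ln M_\pi$. Throughout, order estimates are
understood up to logarithms.

The derivation does not require the two-loop scattering amplitude or form factor.
A Ward identity gives $\Delta_R$ directly as a sum of graphs, and most of these
vanish at the Cheng-Dashen point by rotational invariance.

Below, $M$ and $m$ are the physical pion and nucleon masses, and $F$ and $g$ are
$F_\pi$ and $g_A$ in the chiral limit. The lagrangian is that of ref.~\cite{bl2},
with the $l_1$ and $l_2$ terms of ref.~\cite{gl} included:
\begin{align}
\La_\pi^{(2)}&=\tfrac14F^2\langle u_\mu u^\mu+\chi_+\rangle ,\qquad
\La_N^{(1)}=\bar\psi\,(i\slashed D-m_0+\tfrac12g\,\slashed u\gamma_5)\,\psi ,\nonumber\\
\La_\pi^{(4)}&=\tfrac14l_1\langle u_\mu u^\mu\rangle^2
+\tfrac14l_2\langle u_\mu u_\nu\rangle\langle u^\mu u^\nu\rangle
+\tfrac18l_4\langle u_\mu u^\mu\rangle\langle\chi_+\rangle
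+\tfrac1{16}(l_3+l_4)\langle\chi_+\rangle^2 ,\\
\La_N^{(2)}&=\bar\psi\Big(c_1\langle\chi_+\rangle+\frac{c_3}{2}\langle u_\mu u^\mu\rangle
-\frac{c_4}{4}\gamma^\mu\gamma^\nu[u_\mu,u_\nu]\Big)\psi
-\frac{c_2}{4m_0^2}\langle u_\mu u_\nu\rangle(\bar\psi D^\mu D^\nu\psi+{\rm h.c.}).\nonumber
\end{align}
Of the higher terms \cite{bl2,fmms} only general properties are needed. The pion
field $\xi_a$ is defined by $U=U_0+i\tau^a\xi_a/F$ with $U_0=(1-\xi^2/F^2)^{1/2}$.
Loops are treated in infrared regularization \cite{bl1,sdgs}. Each graph then obeys
chiral power counting, and its leading term is the corresponding graph for a static
nucleon.

\subsection{Ward identity}

The identity behind eq.~(\ref{let}) is that of ref.~\cite{bpp}. A form suited to
loop calculations follows from the external field method \cite{gl,gss}. Change
variables by a local axial rotation,
$U\to e^{i\theta\tau^3/2}Ue^{i\theta\tau^3/2}$, and transform $\psi$ accordingly.
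The new lagrangian is the old one with the external fields
\begin{equation}
a_\mu=-\tfrac12\tau^3\partial_\mu\theta ,\qquad
\chi=2B\hat m\,(1-i\theta\tau^3-\tfrac12\theta^2+\ldots),
\label{src}
\end{equation}
where $2B\hat m=M^2+\Or(M^4)$. All field strengths vanish, and on-shell matrix
elements do not depend on $\theta$.

Consider nucleon matrix elements with two further legs, carrying momentum $q$ in
and $q'$ out. Call them $\Gamma_{\theta\theta}$, $\Gamma_{\theta\xi}$,
$\Gamma_{\xi\theta}$ and $\Gamma_{\xi\xi}$. The label $\xi$ denotes an amputated
$\xi_3$ leg. The label $\theta$ denotes a $\theta$ leg that cannot be detached by
cutting one pion line. A $\theta$ leg that can be detached in this way acts as a
$\xi$ leg times $h$, where $\langle\xi_3\rangle=h\theta$ in the vacuum. The original
field $\xi_3+F\theta U_0$ has zero expectation value, so $h=-F\langle U_0\rangle$.

The $\theta$ independence of $N\to N$ at second order, and of $N\to\pi^0N$ and
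$\pi^0N\to N$ at first order, gives for $q^2=q'^2=M^2$
\begin{equation}
\Gamma_{\theta\theta}+h(\Gamma_{\theta\xi}+\Gamma_{\xi\theta})+h^2\Gamma_{\xi\xi}=0,
\qquad \Gamma_{\theta\xi}=\Gamma_{\xi\theta}=-h\Gamma_{\xi\xi}.
\end{equation}
Hence $\Gamma_{\theta\theta}=(h^2/Z_\pi)\,T^+$, where $T^+$ is the isoscalar
scattering amplitude. In terms of the pion propagator at the origin, $\Delta_\pi$,
the one-loop expressions are \cite{gl,bl2}
\begin{equation}
\langle U_0\rangle=1-\frac{3\Delta_\pi}{2F^2},\qquad
Z_\pi=1-\frac{2l_4M^2+\Delta_\pi}{F^2},\qquad
\frac{F_\pi}{F}=1+\frac{l_4M^2-\Delta_\pi}{F^2}.
\end{equation}
Therefore $h^2/Z_\pi=F_\pi^2[1+\Or(M^4)]$. Since $\Sigma=\Or(M^2)$, the correction
matters only at order $M^6$.

The $\theta^2$ term in eq.~(\ref{src}) is a scalar source, and its graphs add up to
$\sigma(t)$ to all orders. Thus
\begin{equation}
\Gamma_{\theta\theta}=\bar u'\sigma(t)u+R ,
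\end{equation}
where $R$ consists of the graphs of second order in the terms of eq.~(\ref{src})
that are linear in $\theta$. Up to $\Or(M^6)$, $\bar u'\Delta_Ru$ is the value of
$R$ at the Cheng-Dashen point, with the Born term removed.

\subsection{Cheng-Dashen point}

With $P=p+q=p'+q'$ the kinematics at this point is
\begin{equation}
P^2=m^2,\qquad q\cdot q'=0,\qquad P\cdot q=P\cdot q'=\tfrac12M^2 .
\label{kin}
\end{equation}
The isoscalar part of a graph has the form $\bar u'(A+B\qs)u$. The crossed graph
has the same $A$ and the opposite $B$, so the pair contributes $2A$ to $\Delta_R$.
Let $\doteq$ denote equality of the coefficients $A$. From $\qs u=(\Ps-m)u$ and
$\bar u'\qs'=\bar u'(\Ps-m)$ we have
\begin{equation}
\bar u'f(\Ps)u\doteq f(m),\qquad \bar u'f(\Ps)\qs u\doteq0,\qquad
\bar u'\qs'f(\Ps)u\doteq0 .
\label{proj}
\end{equation}

Take first the graphs in which the two $\theta$ legs can be separated by cutting a
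nucleon line. The direct ones sum to $\bar u'\gamma_5W(\Ps)\gamma_5u$, where $W(z)$
is the product of two vertex functions and the full nucleon propagator. The Born
term corresponds to $W_{pv}(z)\propto(z+m)^2/(z-m)$. It removes the pole at $z=m$
and vanishes at $z=-m$, so what is left is $A=W(-m)$.

Through third order, the tree vertices with one $\theta$ and no pion come from
$g$, $d_{16}$ and $d_{18}$ \cite{bl2}. They are all proportional to
$\qs\gamma_5u=(\Ps+m)\gamma_5u$ and vanish at $z=-m$. Loops and higher vertices
contribute to each vertex function at $\Or(M^3)$ or beyond, and the propagator is
regular at $z=-m$. Hence $W(-m)=\Or(M^6)$, and these graphs can be dropped.

In the remaining graphs every nucleon propagator carries a loop momentum. In the
Breit frame
\begin{equation}
q^0=q'^0=0,\qquad {\bf q}^2={\bf q}'^2=-M^2,\qquad {\bf q}\cdot{\bf q}'=0,
\end{equation}
and $A$ is obtained by averaging over the nucleon spin. This leads to a selection
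rule:
\begin{quote}
\emph{The static limit of a graph does not contribute to $\Delta_R$ if one of the
$\theta$ legs enters a vertex on the nucleon line through an undifferentiated
$a_\mu$.}
\end{quote}
Indeed, let this leg carry $q$ and route $q$ along the nucleon line. Static
propagators and vertices do not depend on the three-momentum of the nucleon, so the
graph has the form $q_iT_i({\bf q}')$. The spin average of $T_i$ is proportional to
$q'_i$, and ${\bf q}\cdot{\bf q}'=0$.

The rule covers all $\theta$ vertices of $\La_N^{(1)}$ and those with $c_2$, $c_3$
and $c_4$. In the meson sector, the vertices of $\La_\pi^{(2)}$ with two $\theta$
legs are proportional to $a_\mu a^\mu$, hence to $q\cdot q'=0$. A meson vertex with
a single $\theta$ has at least three pion lines and first occurs in $R$ at two
loops. The graphs can now be listed by chiral order.

\begin{enumerate}
\item Tree graphs give a power series in $M^2$. The $\theta\theta$ vertices with
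$c_3$ and $c_4$ vanish, and the one with $c_2$ is $\Or(M^4)$. Together with wave
function renormalization these graphs give $CM^4+\Or(M^6)$.

\item Loop graphs of order $p^3$ and $p^4$ have one loop and at most one $c_i$.
Their static limits vanish, but their recoil corrections must be kept. Suppose both
$\theta$ legs sit on the $c_i$ vertex. If the loop is a tadpole, only even powers of
$M$ occur, so the graph is $\Or(M^6)$. If the pion line spans the vertex, only $c_2$
contributes. Its vertex is proportional to $(l\cdot q)(l\cdot q')=\Or(p^4)$, with
$l$ a nucleon momentum, and the graph is again $\Or(M^6)$. The graphs with two
separate $\theta$ vertices are calculated in section~\ref{one}.

\item For graphs of order $p^5$ the static limit suffices. This includes the
insertions that compensate for the use of physical masses in the propagators. A
vertex of $\La_N^{(3)}$ contains at most one factor $\chi_\pm$ or differentiated
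$u_\mu$. In a one-loop graph with such a vertex, one of the $\theta$ legs therefore
falls under the rule. The only graphs that escape it are
\begin{enumerate}
\item the one-loop graph with each $\theta$ on a $c_1$ vertex, which is included in
section~\ref{one};
\item graphs with both $\theta$ legs on meson vertices.
\end{enumerate}
In case (b), two separate meson subgraphs with one $\theta$ each require at least
three loops. So does a single subgraph joined to the nucleon by four or more pion
lines. What remains is the $\Or(p^4)$ amplitude for $\theta\xi\to\theta\xi$, joined
to the nucleon by two pion lines. It is calculated in section~\ref{two}.
\end{enumerate}

\subsection{One-loop graphs}
\label{one}

Let the pion carry momentum $k$, put $l=P-k$, and define
\begin{gather}
D_1=2p\cdot k-k^2,\qquad D_2=2P\cdot k-k^2,\qquad D_3=2p'\cdot k-k^2,\nonumber\\
\{X\}=\frac1i\int\frac{d^dk}{(2\pi)^d}\frac{X}{M^2-k^2}.
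\end{gather}
The direct graphs sum to $\{\bar u'\,\bar t^{\,a}(m+\ls)\,t^au/D_2\}$. Here $t^a$
is the tree amplitude for $\theta N\to\xi_aN$ without its direct nucleon pole, and
$\bar t^{\,a}$ is its Dirac conjugate with $p,q\to p',q'$. Using
$(\slashed p-\ks-m)\ks u=(D_1-2m\ks)u$ in the crossed pole term,
\begin{align}
Ft^a={}&\tfrac14\big([\tau^a,\tau^3]+g^2\tau^3\tau^a\big)\qs
-\tfrac12mg^2\tau^3\tau^a\,\frac{\qs\ks}{D_1}-4c_1M^2\delta^{a3}\nonumber\\
&+\delta^{a3}\,q\cdot k\Big(2c_3-c_2\frac{P\cdot k}{m^2}\Big)
-\tfrac12c_4[\tau^a,\tau^3](\ks\qs-q\cdot k)+\Or(p^4).
\label{tree}
\end{align}

Only the second and third terms contribute. The first term and the term with
$c_4\ks\qs$ depend on $q$ only through $\qs u$, and they drop out by
eq.~(\ref{proj}). Graphs with the $c_2$ term start at order $p^5$. Their leading
part is linear in ${\bf q}$ and vanishes by the argument used for the selection
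rule.

The terms $c_3\,q\cdot k$ and $c_4\,q\cdot k$ have to be examined beyond the static
limit only in combination with the pole term of $\bar t^{\,a}$. This gives
$q_\mu Y^\mu u$, with
\[
Y^\mu=\Big\{\frac{k^\mu\,\bar u'\ks\qs'(m+\ls)}{D_2D_3}\Big\}
=\bar u'\big[f_1(\Ps)P^\mu+f_2(\Ps)q'^\mu+f_3(\Ps)\gamma^\mu\big].
\]
By eqs.~(\ref{kin}) and (\ref{proj}), $q_\mu Y^\mu u\doteq\frac12M^2f_1(m)$. The
leading term of $Y^\mu$, of order $p^3$, is linear in $q'$ with a coefficient of
order $M^2$. In $f_1(m)$ this factor $q'$ can survive only as
$P\cdot q'=\frac12M^2$. Hence $f_1(m)=\Or(M^4)$ and the contribution is $\Or(M^6)$.

For the remaining terms we need $I=\{1/D_i\}$, which is the same for all $i$
\cite{bl1}:
\begin{equation}
I=-\frac{M}{16\pi m}+\Or(M^2).
\label{I}
\end{equation}
Write $(p_1,p_2,p_3)=(p,P,p')$ and $\tau=(p_i-p_j)^2$. Then $\tau=M^2$ for the pairs
$(1,2)$ and $(2,3)$, and $\tau=2M^2$ for $(1,3)$. In $\{k^\mu/D_iD_j\}$ symmetry
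allows the replacement
\[
k^\mu\to(p_i+p_j)^\mu\,\frac{D_i+D_j+2k^2}{2(4m^2-\tau)} .
\]
Between the spinors it follows that
\begin{equation}
\Big\{\frac{2m\ks-k^2}{D_iD_j}\Big\}\doteq I+H(\tau),\qquad
H(\tau)=\frac{\tau}{4m^2-\tau}\Big(I+\Big\{\frac{k^2}{D_iD_j}\Big\}\Big).
\label{H}
\end{equation}
The same replacement shows that $\{(m+\ls)\ks/D_1D_2\}$ and
$\{\ks(m+\ls)/D_2D_3\}$ both give $I+H(M^2)$.

The pole term is simplified with the identity
\begin{equation}
(m+\ls)\,\qs\ks\,u=\big[-D_2\ks+(m+\ls)(2m\ks-D_1)\big]u ,
\label{id}
\end{equation}
which follows from $\qs=(\ls-m)+(m-\slashed p+\ks)$. For the interference with the
$c_1$ term it gives
\begin{equation}
\Big\{\frac{(m+\ls)\qs\ks}{D_1D_2}\Big\}
\doteq-2mI+2m\,[I+H(M^2)]=2mH(M^2),
\end{equation}
where $\{\ks/D_1\}$ has cancelled against $\{\ks/D_2\}$.

The product of two pole terms is the box graph, with isospin factor 3 and numerator
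$N=\ks\qs'(m+\ls)\qs\ks$. Apply eq.~(\ref{id}) on both sides and use
\[
\ks\qs'\ks=(D_2-D_3)\ks-k^2\qs',\qquad \ks(m+\ls)\ks=D_2\ks+k^2(m-\Ps).
\]
This gives
\begin{align}
N\doteq{}&2mD_2(2m\ks-k^2)-2mD_1\,\ks(m+\ls)-2mD_3\,(m+\ls)\ks\nonumber\\
&+D_2(D_1+D_3-D_2)\ks+D_1D_3(m+\ls).
\end{align}
Now $D_1+D_3-D_2=\frac12(D_1+D_3)-(q+q')\cdot k$. The vector $q+q'$ is orthogonal to
$p$ and $p'$, so the last piece integrates to a multiple of $\qs+\qs'\doteq0$. The
second line then contributes $2mI$, and
\begin{equation}
\Big\{\frac{N}{D_1D_2D_3}\Big\}\doteq2m\,[H(2M^2)-2H(M^2)].
\end{equation}

Finally, the graph with two $c_1$ vertices involves
$\{(m+\ls)/D_2\}\doteq2mI+\Or(M^2)$. Counting both orderings of the interference
term and adding the crossed graphs,
\begin{equation}
F^2\Delta_R^{\rm one}=64c_1^2M^4mI+16c_1g^2m^2M^2H(M^2)
+3g^4m^3[H(2M^2)-2H(M^2)]+\Or(M^6).
\label{oneloop}
\end{equation}
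The integral $\{k^2/D_iD_j\}$ is $\Or(M^2)$ and depends on $\tau$ through
$\tau/m^2$. With eq.~(\ref{I}),
\[
H(M^2)=-\frac{M^3}{64\pi m^3}+\Or(M^4),\qquad
H(2M^2)-2H(M^2)=-\frac{M^5}{128\pi m^5}+\Or(M^6).
\]
This yields the first line of eq.~(\ref{main}).

There are two checks. No loop term of order $M^3$ or $M^4$ is left, in agreement
with refs.~\cite{bkm,bl2}. Furthermore, the algebra for the $g^4$ term also holds in
ordinary dimensional regularization, which was used in ref.~\cite{gss}. There the
bracket in $H$ equals $(2-\tau/6m^2+\ldots)/16\pi^2$ at $M=0$. The difference
$H(2M^2)-2H(M^2)$ becomes $M^4/96\pi^2m^4$ at leading order, and
eq.~(\ref{oneloop}) reproduces eq.~(\ref{gss}). In infrared regularization this
analytic term is part of $C$.

\subsection{Two-loop graphs}
\label{two}

Let $K$ be the amplitude for $\theta(q)\xi_a(k)\to\theta(q')\xi_a(k')$, summed over
$a$. The amplitude is diagonal in the pion isospin, so it does not couple to the
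Weinberg-Tomozawa vertex, and the two pions attach to two axial vertices. Since $K$
is even in $k^0$, only the $\delta(k^0)$ part of the static nucleon propagator
between them contributes. After the spin average,
\begin{equation}
\Delta_R^{\rm two}=\frac{g^2}{8F^2}\int_{\bf k}\frac{{\bf k}\cdot{\bf k}'}{EE'}\,K,
\qquad E={\bf k}^2+M^2,\quad E'={\bf k}'^2+M^2,\quad
\int_{\bf k}=\int\frac{d^{d-1}k}{(2\pi)^{d-1}} .
\label{close}
\end{equation}
As a test of the normalization, a scalar source at $t=0$ has $K=3M^2$ and gives the
familiar term $-9g^2M^3/64\pi F^2$ of $\sigma$.

The part of $\La_\pi^{(2)}$ with one $\theta$ and three pions is
$\partial^\mu\theta\,(\xi_3\partial_\mu\xi^2-\xi^2\partial_\mu\xi_3)/2F$. For
incoming momenta the vertex is
\begin{equation}
\frac1F\big[\delta^{3a}\delta^{bc}(M^2+2q\cdot k_a)+{\rm cyclic}\big].
\end{equation}
Two such vertices form a direct and a crossed bubble. For the direct one, put
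$\ell=k+q=k'+q'$ and give the internal lines the momenta $\ell/2\pm\rho$. Define
\[
x=q\cdot\ell=M^2+q\cdot k,\qquad x'=q'\cdot\ell=q'\cdot k .
\]
The first vertex is then $1/F$ times
\[
\delta^{3a}\delta^{bc}(2x-M^2)+(\delta^{3b}\delta^{ac}+\delta^{3c}\delta^{ab})(M^2-x)
-2q\cdot\rho\,(\delta^{3b}\delta^{ac}-\delta^{3c}\delta^{ab}),
\]
and the second is the same with $x'$ and $q'$. Their product, summed over $a,b,c$, is
$1/F^2$ times
\[
12xx'-8M^2(x+x')+7M^4+16\,(q\cdot\rho)(q'\cdot\rho).
\]
Let $J(\ell^2)$ be the scalar two-pion loop integral, and $J_2(\ell^2)$ the
coefficient of $\ell^\mu\ell^\nu$ in the same integral with numerator
$\rho^\mu\rho^\nu$. The $g^{\mu\nu}$ part drops out because $q\cdot q'=0$.

Apart from terms with $(\partial\theta)^2\propto q\cdot q'$, the contact terms of
$\La_\pi^{(4)}$ that belong to $R$ are $1/F^2$ times
\[
(4l_1+2l_2)(\partial\theta\cdot\partial\xi_3)^2+2l_2(\partial\theta\cdot\partial\xi_a)^2
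+(l_3+l_4)M^4\theta^2\xi_3^2-2l_4M^2\theta\xi_3\,\partial\theta\cdot\partial\xi_3 .
\]
After a partial integration the $l_4$ terms are proportional to $M^2-t/2=0$. Thus
$K=K_s+(q\leftrightarrow-q')$, with
\begin{equation}
F^2K_s=\big[6xx'-4M^2(x+x')+\tfrac72M^4\big]J+8xx'\,(J_2+l_1+2l_2)+2l_3M^4 .
\end{equation}
In units of the pole term $\lambda$ of ref.~\cite{gl}, the divergent parts of $J$,
$J_2$, $l_1$, $l_2$, $l_3$ are $-2$, $-\frac16$, $\frac13$, $\frac23$, $-\frac12$.
The quantity $x+x'$ and its crossed partner add up to $2M^2$. The poles therefore
cancel in $K$, which checks the calculation.

At $t=2M^2$ one has ${\bf k}\cdot{\bf k}'=\frac12(E+E')$, so one of the pion
propagators in eq.~(\ref{close}) cancels. By the symmetries $q\leftrightarrow\pm q'$
the integral equals $2\int_{\bf k}K_s/E$. In this integral the terms with
$x'=-{\bf q}'\cdot{\bf k}$ are odd under reflection along ${\bf q}'$ and vanish.
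With them $l_1$ and $l_2$ disappear:
\begin{equation}
\Delta_R^{\rm two}=\frac{g^2}{8F^4}\int_{\bf k}
\frac{(7M^4-8M^2x)\,J(\ell^2)+4l_3M^4}{E}.
\label{red}
\end{equation}
Insert the dispersive representation
\[
J(\ell^2)=J(0)+\frac1{16\pi^2}\int_{4M^2}^\infty d\mu^2\,
\sqrt{1-\frac{4M^2}{\mu^2}}\,\Big(\frac1{E_\mu}-\frac1{\mu^2}\Big),
\qquad E_\mu=({\bf k}+{\bf q})^2+\mu^2 ,
\]
and use $4l_3-J(0)=(1-\bar l_3)/16\pi^2$ and $2x=E-E_\mu+\mu^2$. The
three-dimensional integrals that occur are, for ${\bf q}^2=-M^2$,
\[
\int_{\bf k}\frac1E=-\frac M{4\pi},\qquad
\int_{\bf k}\frac1{E_\mu}=-\frac\mu{4\pi},\qquad
\int_{\bf k}\frac1{EE_\mu}=\frac1{8\pi M}\ln\Big(1+\frac{2M}\mu\Big).
\]
With $y=2M/\mu$ and $w=\sqrt{1-y^2}$, eq.~(\ref{red}) becomes
\begin{gather}
\Delta_R^{\rm two}=\frac{g^2M^5}{512\pi^3F^4}\,(\bar l_3-1+8Z),\label{twoloop}\\
Z=\int_0^1dy\,\frac{w}{y^3}\Big[\Big(\frac72-\frac8{y^2}\Big)\ln(1+y)
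+\frac8y-4-\frac{y^2}4\Big].
\end{gather}
Near $y=0$ the integrand is $5/(6y^2)+\Or(1)$. The $1/y$ term is removed by the
subtraction at $\ell^2=0$, in any dimension. Dimensional regularization therefore
just discards the linear divergence.

To evaluate $Z$, cut the integral off at $y=\eta$, put $L=\ln(2/\eta)$ and drop
powers of $\eta$. The logarithm is integrated by parts with
\[
\Phi(y)=\frac{2w}{y^4}-\frac{11w}{4y^2}+\frac34\ln\frac{1+w}{y},\qquad
\Phi'=\frac{w}{y^3}\Big(\frac72-\frac8{y^2}\Big),\qquad\Phi(1)=0 .
\]
One needs $w/(1+y)=(1-y)/w$ and
\[
\int_\eta^1\frac{dy}{y^jw}=L,\;\;0,\;\;\frac L2-\frac14,\;\;0\quad(j=1,2,3,4),\qquad
\int_0^1\frac{dy}{1+y}\ln\frac{1+w}y=\frac{\pi^2}8 .
\]
The boundary term, the integral of $-\Phi/(1+y)$ and the terms without the
logarithm give, in this order,
\begin{equation}
Z=-\frac{11}8-\Big(\frac12+\frac74L+\frac{3\pi^2}{32}\Big)+\Big(\frac54+\frac74L\Big)
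=-\frac58-\frac{3\pi^2}{32}.
\end{equation}
Eq.~(\ref{twoloop}) is then the second line of eq.~(\ref{main}). Replacing $F$ and
$g$ by their physical values changes only higher orders, and the derivation is
complete.

\section{$\Delta_R$ phenomenology}

Let $\Delta_R^{(5)}$ be the $M_\pi^5$ term of eq.~(\ref{main}), and put
$\sigma_{\rm LO}=-4c_1M_\pi^2$. The largest piece is
\begin{equation}
-\frac{M_\pi\,\sigma_{\rm LO}^2}{4\pi F_\pi^2}.
\label{resc}
\end{equation}
It describes $s$-wave rescattering through the symmetry breaking interaction.
Rescattering corrections to soft pion theorems at threshold go back to Fubini and
Furlan \cite{ff}. The term (\ref{resc}) needs two vertices of $\La_N^{(2)}$, which is
why the $\Or(p^4)$ calculations do not contain it.

For the numerical values I take $M_\pi=139.57$ MeV, $F_\pi=92.2$ MeV,
$m_N=938.27$ MeV, $g_A=1.27$ and $\bar l_3=2.9\pm2.4$ \cite{gl}. The error of
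$\bar l_3$ moves the result by only 0.2 MeV. The choice of $\sigma_{\rm LO}$ matters
more. To the order considered it may be identified with $\sigma$ itself, for which
45 MeV \cite{gls} and 59 MeV \cite{rs2} are the older and the present value. It may
also be identified with the leading term of an $\Or(p^4)$ analysis, which is 75 MeV
in refs.~\cite{bl1,sainio} and 86.5 MeV for $c_1=-1.11\;{\rm GeV}^{-1}$ \cite{rs3}.
In MeV the contributions are
\begin{center}
\begin{tabular}{c|cccc|c}
$\sigma_{\rm LO}$ & $c_1^2$ & $c_1g_A^2$ & $g_A^4$ & two loops & $\Delta_R^{(5)}$\\
\hline
45   & $-2.65$ & $0.49$ & $-0.14$ & $-0.78$ & $-3.1$\\
59   & $-4.55$ & $0.65$ & $-0.14$ & $-0.78$ & $-4.8$\\
75   & $-7.35$ & $0.82$ & $-0.14$ & $-0.78$ & $-7.4$\\
86.5 & $-9.78$ & $0.95$ & $-0.14$ & $-0.78$ & $-9.7$
\end{tabular}
\end{center}
The difference between the two identifications is formally of order $M_\pi^6$, and
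it indicates that this order is not negligible. In every case $\Delta_R^{(5)}$ is
negative and larger in magnitude than the estimate (\ref{bound}).

The Roy-Steiner value of $\sigma$ assumes $\Delta_R=0\pm2$ MeV \cite{rs1,rs2}.
Removing this part of the error in quadrature, it reads
\begin{equation}
\sigma=(59.0\pm2.9)\MeV-CM_\pi^4-\Delta_R^{(5)}+\Or(M_\pi^6).
\end{equation}
If the resonance estimate for $C$ is kept and higher orders are neglected, the
central value rises by 5 MeV for $\sigma_{\rm LO}=59$ MeV and by 10 MeV for
$\sigma_{\rm LO}=86.5$ MeV. Conversely, eq.~(\ref{bound}) can hold only if
$CM_\pi^4$ and the higher orders cancel a substantial part of $\Delta_R^{(5)}$.

A rough estimate, which is not a determination of $C$, shows that such a
cancellation is possible. With a cutoff $\Lambda$ on the pion momentum, the term
(\ref{resc}) is replaced by
\[
\frac{\sigma_{\rm LO}^2}{2\pi^2F_\pi^2}\Big(\Lambda-M_\pi\arctan\frac{\Lambda}{M_\pi}\Big).
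\]
The piece linear in $\Lambda$ belongs to $CM_\pi^4$. It is positive and, for
$\sigma_{\rm LO}=59$ MeV, amounts to 2 MeV for each 100 MeV of $\Lambda$. This
continuum contribution is not among the resonance terms of ref.~\cite{bkm}. For this
reason I do not propose a new central value for $\sigma$.

\section{Summary}

The Cheng-Dashen theorem has been extended from order $M_\pi^4$ to order $M_\pi^5$,
with the result (\ref{main}). The non-analytic terms of $\Sigma$ and
$\sigma(2M_\pi^2)$, which cancel through fourth order, no longer do so at fifth
order. Their difference is fixed by $F_\pi$, $g_A$, $m_N$, $c_1$ and $\bar l_3$. The
large couplings $c_2$, $c_3$, $c_4$ and all couplings of $\La_N^{(3)}$ drop out. The
new term exceeds the 2 MeV usually assigned to $\Delta_R$, so this error cannot be
justified by the absence of non-analytic corrections.

The lattice averages quoted in ref.~\cite{hr} are $42.2\pm2.4$ MeV for $2+1$
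flavours and $60.9\pm6.5$ MeV for $2+1+1$ flavours. They refer to the neutral pion
mass and must be raised by about 3 MeV for comparison with the Roy-Steiner value
\cite{rs2}. Taken alone, $\Delta_R^{(5)}$ has the wrong sign to explain the
difference from the lower average. The sign of the full remainder is not determined
here, because it depends on $C$, which chiral symmetry leaves free, and on the terms
of order $M_\pi^6$.

\begin{thebibliography}{99}
\bibitem{cd} T.P. Cheng and R. Dashen, Phys. Rev. Lett. {\bf 26} (1971) 594.
\bibitem{bpp} L.S. Brown, W.J. Pardee and R.D. Peccei, Phys. Rev. {\bf D4} (1971) 2801.
\bibitem{gss} J. Gasser, M.E. Sainio and A. \v{S}varc, Nucl. Phys. {\bf B307} (1988) 779.
\bibitem{bkm} V. Bernard, N. Kaiser and U.-G. Mei\ss ner, Phys. Lett. {\bf B389} (1996) 144,
hep-ph/9607245.
\bibitem{bl2} T. Becher and H. Leutwyler, JHEP {\bf 06} (2001) 017, hep-ph/0103263.
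\bibitem{sainio} M.E. Sainio, \emph{Pion-nucleon sigma-term - a review}, hep-ph/0110413.
\bibitem{rs1} M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner,
Phys. Rev. Lett. {\bf 115} (2015) 092301, arXiv:1506.04142.
\bibitem{rs2} M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner,
Phys. Lett. {\bf B843} (2023) 138001.
\bibitem{mb} J.A. McGovern and M.C. Birse, Phys. Lett. {\bf B446} (1999) 300.
\bibitem{sdgs} M.R. Schindler, D. Djukanovic, J. Gegelia and S. Scherer,
Phys. Lett. {\bf B649} (2007) 390; Nucl. Phys. {\bf A803} (2008) 68.
\bibitem{kaiser} N. Kaiser, Phys. Rev. {\bf C68} (2003) 025202, nucl-th/0302072.
\bibitem{chen} H.-X. Chen, F.-K. Guo, Z.-R. Liang, U.-G. Mei\ss ner and D.-L. Yao,
arXiv:2612.08934.
\bibitem{hr} M. Hoferichter and J. Ruiz de Elvira, arXiv:2506.23902.
\bibitem{gl} J. Gasser and H. Leutwyler, Ann. Phys. {\bf 158} (1984) 142.
\bibitem{fmms} N. Fettes, U.-G. Mei\ss ner, M. Moj\v{z}i\v{s} and S. Steininger,
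Ann. Phys. {\bf 283} (2000) 273.
\bibitem{bl1} T. Becher and H. Leutwyler, Eur. Phys. J. {\bf C9} (1999) 643, hep-ph/9901384.
\bibitem{ff} S. Fubini and G. Furlan, Ann. Phys. {\bf 48} (1968) 322.
\bibitem{gls} J. Gasser, H. Leutwyler and M.E. Sainio, Phys. Lett. {\bf B253} (1991) 252.
\bibitem{rs3} M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Mei\ss ner,
Phys. Rev. Lett. {\bf 115} (2015) 192301.
\end{thebibliography}

\end{document}
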